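\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1.0in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}

\def\D{\ensuremath{\mathcal{D}}}
\def\Q{\ensuremath{\mathcal{Q}}}
\def\eps{\ensuremath{\epsilon}}
\def\Ex{\ensuremath{\mathbf{E}}}
\def\opt{\textsc{Opt}}

\begin{document}

\title{Hitting Disks within a Factor of $2+\delta$ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given points $P$ and disks $\D$ in the plane, the hitting set problem asks for a smallest subset of $P$ that meets every disk. Local search approximates the optimum within any factor above $1$, but slowly. The known near-linear time algorithms round a linear program by means of $\eps$-nets, and their approximation factor is the constant in the size of the net.

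The best published constant is $13.4$, due to Bus, Garg, Mustafa and Ray. An example of Pach and Woeginger shows that no improvement of $\eps$-nets could ever bring the factor below $2$.

We reach this limit. For every $\delta>0$ we give a randomized $(2+\delta)$-approximation algorithm that runs in time $\tilde O(n)$. We do not construct smaller nets. Instead we replace the linear program by a stronger relaxation, which asks for a random set of points that hits each disk with probability close to $1$. A good solution of this relaxation can be found in near-linear time, and we prove that its integrality gap tends to exactly $2$. The proof combines Ramsey's theorem with planarity.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane, and let $\D$ be a finite set of closed disks, each containing a point of $P$. Write $n=|P|+|\D|$. A \emph{hitting set} is a subset of $P$ that meets every disk of $\D$, and $\opt$ denotes the smallest size of one. Computing $\opt$ is NP-hard even when all radii are equal. That special case, known as discrete unit disk cover, has its own long sequence of constant-factor algorithms; see~\cite{DFLN12}.

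For arbitrary radii there are two general methods, local search and rounding. Mustafa and Ray~\cite{MR10} proved that local search gives a $(1+\delta)$-approximation in time $n^{O(1/\delta^2)}$. The exponent is expected to grow as $\delta\to0$, since domination in unit disk graphs is a special case and is W[1]-hard~\cite{M06}. With small exchanges one gets a factor of $8+\delta$ in time $\tilde O(n^{7/3})$~\cite{BGMR17}. This leaves a basic question: how well can the problem be approximated in near-linear time?

\paragraph{Rounding via $\eps$-nets.}
An \emph{$\eps$-net} for a weighted point set is a subset that meets every disk carrying at least an $\eps$ fraction of the weight~\cite{HW87}. Nets of size $c/\eps$ turn a solution of the natural linear program into a hitting set that is at most $c$ times as large~\cite{BG95,ERS05}. Agarwal and Pan~\cite{AP14} solved the program approximately in near-linear time. Later work made their method faster~\cite{CH20} and practical~\cite{BMR18}. In all of these algorithms the factor is governed by $c$.

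\paragraph{Bounds on $\eps$-nets.}
Nets of size $O(1/\eps)$ for disks go back to Matou\v{s}ek, Seidel and Welzl~\cite{MSW90}, and several other proofs are known~\cite{PR08,HPKSS14}. Bus, Garg, Mustafa and Ray~\cite{BGMR16} obtained $c=13.4$, and hence a near-linear time $(13.4+\delta)$-approximation. To our knowledge this is still the best published factor for that running time. They asked how far the gap to the lower bound $c\ge2$ of Pach and Woeginger~\cite{PW90} can be narrowed. Whatever the answer, $2$ is the best factor that this approach could yield.

\subsection*{Our Contributions}

We obtain the factor $2+\delta$ without determining $c$. Say that a set \emph{misses} a disk if it has no point in it. A solution of the linear program assigns probabilities to single points. We ask for more: a distribution on subsets of $P$ under which each disk is rarely missed. For this relaxation we find the exact loss in rounding.

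\begin{theorem}\label{thm:gap}
For every $\delta>0$ there is an $\eta>0$ with the following property. If $S$ is a random subset of $P$ that misses each disk of $\D$ with probability at most $\eta$, then
\[
\opt\le(2+\delta)\,\Ex|S| .
\]
The constant $2$ cannot be lowered.
\end{theorem}

No independence is assumed between the points of $S$. For the last sentence, take $m$ points on a circle and $m$ disks, each containing all the points except a different one. A single random point misses each disk with probability $1/m$, while $\opt=2$.

Theorem~\ref{thm:gap} leads to our main result.

\begin{theorem}\label{thm:alg}
For every $\delta>0$ there is a randomized algorithm that computes a hitting set for $(P,\D)$ in expected time $O_\delta(n\log^{C}n)$, where $C$ is an absolute constant. With probability at least $1-1/n$ the hitting set has size at most $(2+\delta)\,\opt$.
\end{theorem}

The algorithm uses only reweighting, sampling and local search. Its dependence on $\delta$ comes from Ramsey's theorem and is very large. By the hardness result of~\cite{M06}, the factor $2+\delta$ cannot be replaced by $1+\delta$ unless W[1] has randomized fixed-parameter algorithms.

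Taking all radii equal gives the following. For domination, the best near-linear time factor that we know of was $4+\delta$~\cite{FSF17}.

\begin{corollary}
Discrete unit disk cover, and minimum dominating set in a unit disk graph given by its disks, have randomized $(2+\delta)$-approximations in near-linear time.
\end{corollary}

Several ingredients are borrowed. The random set is built by iterative reweighting~\cite{C93,BG95}, in the form used for boosting~\cite{F95}, together with Occam's razor~\cite{BEHW87}. The reduction to bounded size combines the covering of disks by pairs of Delaunay disks from~\cite{BGMR16} with planar separators~\cite{LT80}. Making a sequence homogeneous, and then bounding its alternations by a dimension, is a standard device in model theory~\cite{S15}. The main new step is Lemma~\ref{lem:two}, which produces the factor $2$.

\section{A near linear time algorithm for hitting disks in the plane}
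\label{sec:alg}

Algorithm~\ref{alg:main} first computes $O(\log n)$ sets, each of size about $\opt$, such that every disk is missed by only a small fraction of them. It keeps a constant number of these sets and adds two auxiliary sets. This leaves $O(\opt)$ candidate points, few enough for local search to be fast. The main task is to show that the candidates still contain a hitting set of size about $2\,\opt$.

Throughout, $\gamma>0$ is a small parameter, eventually a small constant times $\delta$. Constants in $O(\cdot)$ are absolute unless a subscript is shown, and $\tilde O(\cdot)$ hides a fixed power of $\log n$. After enlarging the disks slightly and perturbing, we may assume general position: no point of $P$ lies on the boundary of a disk of $\D$, no three points are collinear, no four are cocircular, and no center of a disk of $\D$ is equidistant from two points of $P$.

\begin{algorithm}[ht]
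\DontPrintSemicolon
\KwData{$P$, $\D$, $\gamma$, and the constants $\eta,N$ of Lemma~\ref{lem:kernel}.}
\BlankLine
Compute a hitting set $Y$ of size $k=O(\opt)$.\;
Set $\theta=\eta/3$ and $T=\lceil\theta^{-1}\log_2 n\rceil$. Give every disk weight $1$.\;
\For{$t=1,\dots,T$}{
  \Repeat{the disks missed by $H_t$ carry at most a $\theta$ fraction of the weight}{
    Draw $\lceil(2k\ln(en/k)+1)/\theta\rceil$ disks independently, in proportion to their weights.\;
    Compute a hitting set $H_t\subseteq P$ for the drawn disks by Lemma~\ref{lem:sparse}.\;
  }
  Double the weight of every disk missed by $H_t$.\;
}
Let $\mu(p)=|\{t:p\in H_t\}|/T+\mathbf 1[p\in Y]$. Compute a net $R$ of size $O(\gamma\mu(P))$ for the disks of $\mu$-weight at least $1/\gamma$.\;
Let $U$ be the union of $Y$, $R$ and $N$ sets drawn independently and uniformly from $H_1,\dots,H_T$.\;
\textbf{Return} a hitting set for $(U,\D)$ computed by Lemma~\ref{lem:sparse}.\;
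\caption{Compute hitting set}\label{alg:main}
\end{algorithm}

We use the following known results.
\begin{enumerate}
\item[(A)] A hitting set of size $O(\opt)$ can be computed in expected time $\tilde O(n)$~\cite{AP14}.
\item[(B)] Every weighted point set has an $\eps$-net for disks of size $O(1/\eps)$. For a multiset of $m$ points, one can be computed in expected time $O(m\log m)$~\cite{BGMR16}.
\item[(C)] There is a $b=O(1/\gamma^2)$ such that a hitting set has size at most $(1+\gamma)\opt$ whenever no $b$ or fewer of its points can be replaced by a smaller number of points~\cite{MR10}.
\item[(D)] Disks cut out $O(md^2)$ distinct subsets of size at most $d$ from $m$ points. Dually, given $m$ disks, there are $O(md^2)$ distinct sets of size at most $d$ of the form $\{D:p\in D\}$~\cite{CS89}.
\item[(E)] Under insertions and deletions, one can find a stored disk containing a query point, or a stored point in a query disk, in polylogarithmic expected amortized time per operation~\cite{C10}.
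\item[(F)] From a planar graph with $m$ vertices and maximum degree $3$, one can delete at most $\gamma m$ edges so that every component has $O(1/\gamma^2)$ vertices~\cite{LT80}.
\end{enumerate}

The first lemma says that local search is fast if there are few points or few disks.

\begin{lemma}\label{lem:sparse}
Suppose that we are given $k\ge\opt$ and $\lambda\ge1$ with $\min\{|P|,|\D|\}\le\lambda k$. Then a hitting set of size $\opt+O(\gamma k)$ can be computed in expected time $\tilde O(n\lambda/\gamma)+k(\lambda/\gamma)^{O(1/\gamma^2)}$.
\end{lemma}

\begin{proof}
Let $d=\lceil\lambda/\gamma\rceil$. We first take $O(\gamma k)$ points into the solution, so as to leave an instance of bounded degree.

Suppose that $|\D|\le\lambda k$. Go through the points once. If the current point lies in more than $d$ remaining disks, take it and delete those disks. This happens at most $\gamma k$ times. Now list, for each point, the at most $d$ remaining disks that contain it, and keep one point for each distinct nonempty list. By (D), the number of incidences left is $I=O(\lambda kd^3)$. At most $\gamma k$ disks contain more than $I/(\gamma k)$ kept points. Take one point from each of these disks and delete them.

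Suppose instead that $|P|\le\lambda k$. By (B), we can take $O(\gamma k)$ points that hit all disks with more than $d$ points. Delete the disks they hit. List the points in each remaining disk, and keep one disk for each distinct list. Again there are $I=O(\lambda kd^3)$ incidences. At most $\gamma k$ points lie in more than $I/(\gamma k)$ kept disks. Take these points, and delete them together with the disks they hit.

By (B) and (E), either reduction takes expected time $\tilde O(nd)$. The remaining instance has optimum at most $\opt$ and has $O(\lambda kd^2)$ points. Each point lies in $O(d^4)$ disks, and each disk contains $O(d^4)$ points. Call two points adjacent if some remaining disk contains both. This graph has maximum degree $d^{O(1)}$.

Run the local search of (C), starting from the set of all remaining points. It suffices to try exchanges whose removed and added points together form a connected set. Indeed, each component of a valid exchange is valid on its own, and some component of an improving exchange is improving. Each point belongs to $d^{O(b)}$ connected exchanges of the allowed size. Performing an exchange affects the validity of only $d^{O(b)}$ others, which we test again. Every exchange shrinks the solution, so the total time is $kd^{O(b)}$. The result has at most $(1+\gamma)\opt\le\opt+\gamma k$ points.
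\end{proof}

The next lemma is the heart of the paper. It is proved in Section~\ref{sec:two}.

\begin{lemma}\label{lem:two}
For every $k\ge0$ there is an $N(k)$ with the following property. Let $S_1,\dots,S_{N(k)}$ be subsets of $P$, each of size at most $k$, such that every disk of $\D$ is missed by at most three of them. Then their union contains a hitting set of size at most $2k$.
\end{lemma}

To apply it we need two claims. The first supplies its hypothesis, by a double-sampling argument in the style of~\cite{HW87}.

\begin{claim}\label{cl:four}
Let $S$ be a random set of at most $k$ points, $k\ge1$, that misses each disk of $\D$ with probability at most $\eta$. The probability $\beta$ that some disk of $\D$ is missed by all of four independent copies of $S$ is $O(k^3\eta)$.
\end{claim}

\begin{proof}
Draw $m=\lfloor1/(2\eta)\rfloor+4$ independent copies, and fix four of them. If these four miss a common disk, choose such a disk by looking at them alone. With probability at least $1/2$ it is hit by all the other copies. So, with probability at least $\beta/2$, the four fixed copies are exactly the copies that miss some disk.

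On the other hand, the copies contain at most $km$ points in all, and disks cut out $O(k^3m^3)$ subsets of these points. Hence $\frac\beta2\binom m4=O(k^3m^3)$, which gives $\beta=O(k^3/m)=O(k^3\eta)$.
\end{proof}

The second claim cuts an instance into pieces of bounded weight that hardly overlap.

\begin{claim}\label{cl:pieces}
Let $\mu$ be a nonnegative weight function on $P$ of total weight $M$. Let $R\subseteq P$ have size $O(\gamma M)$ and meet every disk in the plane of weight at least $1/\gamma$. Then there is a family $\Q$ of subsets of $P$ such that:
\begin{enumerate}
\item[(i)] $\mu(Q)=O(\gamma^{-3})$ for every $Q\in\Q$;
\item[(ii)] for every $D\in\D$ missed by $R$, some $Q\in\Q$ contains $D\cap P$;
\item[(iii)] $\sum_{Q\in\Q}\nu(Q)\le\nu(P)+O(\gamma M)$ for every weight function $0\le\nu\le\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
Add to $R$ the vertices of a large triangle, in general position, that contains all the disks of $\D$ and all of $P$. Let $\Xi$ be the Delaunay triangulation of the resulting set. It has $2|R|+1$ triangles. For a triangle $\Delta$, let $P_\Delta$ be the set of points of $P$ in its open circumscribed disk. Then $\mu(P_\Delta)<1/\gamma$. For an edge $e$ between triangles $\Delta$ and $\Delta'$, let $P_e=P_\Delta\cup P_{\Delta'}$.

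We use two standard properties, both shown in~\cite[Section 2]{BGMR16}. First, if $D\in\D$ is missed by $R$, then $D\cap P$ lies in a single set $P_e$ or $P_\Delta$. (Grow $D$ until it touches two vertices. It then lies in the union of the two extreme empty disks through them.) Second, for each $p\in P$, the triangles $\Delta$ with $p\in P_\Delta$ form a connected set in the dual graph.

Apply (F) to the dual graph. It deletes at most $3\gamma|R|=O(\gamma^2M)$ edges. Let $\Q$ consist of the set $\bigcup_{\Delta\in C}P_\Delta$ for each remaining component $C$, and the set $P_e$ for each deleted edge $e$. Parts (i) and (ii) follow.

Let $c(p)$ be the number of deleted edges $e$ with $p\in P_e$. By the second property, $p$ appears in at most $1+c(p)$ components, and so in at most $1+2c(p)$ members of $\Q$. Finally,
\[
\sum_{p}\nu(p)c(p)\le\sum_{e\text{ deleted}}\mu(P_e)\le O(\gamma^2M)\cdot\frac2\gamma=O(\gamma M),
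\]
which gives (iii).
\end{proof}

We can now show that a constant number of random sets is enough.

\begin{lemma}\label{lem:kernel}
For every $0<\gamma<1$ there are $\eta>0$ and $N$ with the following property. Let $S\subseteq P$ be a random set that misses each disk of $\D$ with probability at most $\eta$, and let $Y$ be a hitting set. Put
\[
x(p)=\Pr[p\in S],\qquad \mu=x+\mathbf 1_Y,\qquad M=\mu(P)=\Ex|S|+|Y|,
\]
and let $R$ be as in Claim~\ref{cl:pieces}. Let $S_1,\dots,S_N$ be independent copies of $S$. Then the smallest hitting set contained in $Y\cup R\cup S_1\cup\dots\cup S_N$ has expected size at most $2\,\Ex|S|+O(\gamma M)$.
\end{lemma}

\begin{proof}
Take $\Q$ from Claim~\ref{cl:pieces}. For $Q\in\Q$, let $\D_Q$ be the set of disks $D\in\D$ with $D\cap P\subseteq Q$, and let $k_Q=\lfloor(1+\gamma)x(Q)\rfloor$. By (i), all the $k_Q$ are bounded by an integer $K\ge1$ that depends only on $\gamma$. Let $N_0=\max_{k\le K}N(k)$.

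Fix $Q$, and call a copy $S_t$ \emph{small} if $|S_t\cap Q|\le k_Q$. By Markov's inequality, a copy is small with probability at least $\gamma/2$. Choose $N$, depending only on $\gamma$, so that with probability at least $1-\gamma$ there are $N_0$ small copies.

Given this event, the first $N_0$ small copies are independent, and each is distributed as $S$ conditioned on being small. Each of them misses a given disk with probability at most $2\eta/\gamma$. Apply Claim~\ref{cl:four} to their intersections with $Q$. The probability that four of them miss a common disk of $\D_Q$ is $O(N_0^4K^3\eta/\gamma)$. Choose $\eta$ to make this at most $\gamma$.

Thus, with probability at least $1-2\gamma$, Lemma~\ref{lem:two} gives at most $2k_Q$ points of $\bigcup_tS_t$ that hit $\D_Q$. Otherwise we hit $\D_Q$ with $Y\cap Q$. By (ii), these sets together with $R$ hit all of $\D$. Their expected total size is at most
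\[
|R|+2(1+\gamma)\sum_{Q}x(Q)+2\gamma\sum_Q|Y\cap Q| .
\]
By (iii), applied to $x$ and to $\mathbf 1_Y$, this is at most $2\,\Ex|S|+O(\gamma M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Lemma~\ref{lem:kernel} with an optimal hitting set $Y$, and with $R$ given by (B). We get $\opt\le2\,\Ex|S|+O(\gamma)(\Ex|S|+\opt)$. Now take $\gamma$ small.
\end{proof}

It remains to analyze the algorithm.

\begin{lemma}\label{lem:size}
Algorithm~\ref{alg:main} returns a hitting set of expected size at most $(2+O(\gamma))\opt$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sparse}, each $H_t$ has size at most $\opt+O(\gamma k)$. For small $\gamma$ this is at most $2k$.

In each round the total weight of the disks grows by a factor of at most $1+\theta$. A disk that is missed in $r$ rounds ends with weight $2^r$. Therefore $2^r\le n(1+\theta)^T\le n2^{2\theta T}$, and so $r\le3\theta T=\eta T$.

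A uniformly random set $S$ from $H_1,\dots,H_T$ thus satisfies the hypothesis of Lemma~\ref{lem:kernel}, with $M\le3k$. Hence the optimum of $(U,\D)$ is at most $2\,\opt+O(\gamma k)$ in expectation. It is also at most $k$, because $Y\subseteq U$. So Lemma~\ref{lem:sparse} applies in the last line and adds $O(\gamma k)$ points. Since $k=O(\opt)$, the bound follows.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} runs in expected time $O_\gamma(n\log^Cn)$, for an absolute constant $C$.
\end{lemma}

\begin{proof}
The first line takes time $\tilde O(n)$ by (A). Consider one round, and let $s$ be the number of disks drawn. There are at most $(en/k)^{2k}$ subsets of $P$ of size at most $2k$. A subset that misses more than a $\theta$ fraction of the weight hits all the drawn disks with probability at most $e^{-\theta s}$. By the union bound, an attempt fails with probability at most $1/e$, so a round makes $O(1)$ attempts in expectation.

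Each attempt calls Lemma~\ref{lem:sparse} with $\lambda=s/k=O_\gamma(\log(en/k))$. For every fixed $c$ we have $k\log^c(en/k)=O_c(n)$. Hence the term $k(\lambda/\gamma)^{O(1/\gamma^2)}$ is $O_\gamma(n)$, and the other term is $\tilde O_\gamma(n)$. The disks missed by $H_t$ are found by (E). There are $O_\gamma(\log n)$ rounds, and all weights are integers of size $n^{O(1)}$.

The set $R$ is computed by (B) from a multiset of at most $3kT$ points. Finally $|U|=O_\gamma(k)$, so the last call has $\lambda=O_\gamma(1)$.
\end{proof}

Theorem~\ref{thm:alg} follows by taking $\gamma$ to be a small constant times $\delta$ and returning the best of $O(\gamma^{-1}\log n)$ independent runs. By Markov's inequality, each run is within a factor $1+\gamma$ of the bound in Lemma~\ref{lem:size} with probability at least $\gamma/2$.

\section{Rounding a sequence of small sets}
\label{sec:two}

In this section we prove Lemma~\ref{lem:two}. By the pigeonhole principle we may assume that all the sets have the same size, which we again call $k$. If $k=0$, then $\D$ is empty once there are four sets. So let $k\ge1$ and write $S_t=\{p_1(t),\dots,p_k(t)\}$.

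We think of $t$ as time, and of $p_1,\dots,p_k$ as moving points. For each of them we will pick one early and one late position. A disk may slip through when one point leaves it and another enters, so the picks are made at staggered times. Planarity will provide an order in which to make them.

\paragraph{Words.}
The \emph{owner} of a point $z\in\mathbb R^2$ at time $t$ is the index $i$ for which $p_i(t)$ is the unique nearest point of $S_t$ to $z$. In case of a tie the owner is the symbol $*$. For fixed $i$ and $t$, the points with owner $i$ at time $t$ form a convex set.

The \emph{letter} of a closed disk $D$ at time $t$ is the pair $(A,o)$, where $A=\{i:p_i(t)\in D\}$ and $o$ is the owner of the center of $D$. For $D\in\D$ we have $o\neq*$, and $o\in A$ whenever $A\ne\emptyset$. The letters of a disk at an increasing tuple of times form its \emph{word} at that tuple.

For each $\ell\le14$, color every increasing $\ell$-tuple of times by the set of words that disks have there. Here \emph{all} closed disks in the plane count, not only those of $\D$. The number of colors is bounded in terms of $k$. If $N(k)$ is large, Ramsey's theorem gives a subsequence that is monochromatic for every $\ell\le14$ and has length $(2k+1)g+2k$, where $g=14k2^k+3$. Keep only this subsequence. It has the following property.

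\begin{quote}
(H) If some disk has a word of length at most $14$ at one increasing tuple of times, then at every increasing tuple of that length some disk has this word.
\end{quote}

The same then holds for the words formed by the owners of a point. We call an owner word \emph{realizable} if some point has it. Subsequences of realizable words are realizable.

\begin{claim}\label{cl:changes}
If $a,b,c,d$ are indices with $a\ne b$, $b\ne c$ and $c\ne d$, then the owner word $abbccd$ is not realizable.
\end{claim}

\begin{proof}
Each of the eight words in $\{a,b\}\times\{b,c\}\times\{c,d\}$ is a subsequence of $abbccd$. By (H), each would be the owner word of some point at the times $1,2,3$. Consider the perpendicular bisectors of $p_a(1)p_b(1)$, of $p_b(2)p_c(2)$ and of $p_c(3)p_d(3)$. The eight points would lie in eight different regions of these lines. But three lines cut the plane into at most seven regions.
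\end{proof}

So an owner that persists can change at most twice. Call an ordered triple $(i,j,l)$ of distinct indices a \emph{turn} if every word $i^aj^bl^c$ with $a+b+c=14$ and $a,b,c\ge0$ is realizable. The \emph{incidence graph} of a collection of triples has a vertex for each triple and for each element, and joins every triple to its three elements.

\begin{claim}\label{cl:planar}
The incidence graph of the turns is planar.
\end{claim}

\begin{proof}
Split the first $14$ times into seven blocks of two consecutive times. Say that a point has owner $m$ in a block if it has owner $m$ at both times of the block. For an index $m$, let $C_m$ be the set of points with owner $m$ in blocks $3$, $4$ and $5$. These sets are convex and pairwise disjoint.

For a turn $\kappa=(i,j,l)$, let $Z_\kappa$ be the set of points with owner $i$ in block $1$, owner $l$ in block $7$, and owner $j$ in at least one of the blocks $2,4,6$. These sets are also pairwise disjoint. Indeed, a point in two of them would belong to turns $(i,j,l)$ and $(i,j',l)$ with $j\neq j'$. Its owner word would contain $ijjj'j'l$ or $ij'j'jjl$, contrary to Claim~\ref{cl:changes}.

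For each turn $\kappa=(i,j,l)$, use (H) to choose six points with the following owners.
\[
\begin{array}{c|ccccccc}
\text{block}&1&2&3&4&5&6&7\\\hline
z   &i&i&i&j&l&l&l\\
z'  &i&i&i&j&j&j&l\\
z'' &i&j&j&j&l&l&l\\
y_i &i&i&i&i&i&j&l\\
y_j &i&j&j&j&j&j&l\\
y_l &i&j&l&l&l&l&l
\end{array}
\]
Consider the three polygonal paths $zz'y_i$, $zy_j$ and $zz''y_l$. They end in $C_i$, $C_j$ and $C_l$ respectively. If the endpoints of a segment have the same owner in a block, then by convexity so does the whole segment. Reading the table, we find that all three paths lie in $Z_\kappa$. Moreover, the first path has owner $i$ in block $3$ throughout, the second has owner $j$ in block $4$, and the third has owner $l$ in block $5$. Hence the path to $y_m$ avoids $C_{m'}$ for every $m'\ne m$.

Draw the vertex $\kappa$ at its point $z$. Draw each index $m$ that occurs in a turn at a fixed point of $C_m$. Draw the edge from $\kappa$ to $m$ along the path to $y_m$, followed by a segment inside $C_m$. Two edges without a common vertex are then disjoint, and they stay disjoint under a small perturbation to general position. By the Hanani--Tutte theorem~\cite{T70}, a graph with such a drawing is planar.
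\end{proof}

The following statement about planar hypergraphs gives the order of the picks.

\begin{lemma}\label{lem:order}
Let $V$ be a finite set. Consider a finite multiset of ordered triples of distinct elements of $V$ whose incidence graph is planar. Then $V$ has a linear order $\prec$ such that no triple $(i,j,l)$ satisfies $l\prec j\prec i$.
\end{lemma}

\begin{proof}
Let there be $t\ge1$ triples, and let $E$ be the number of pairs of elements that lie together in some triple. We first show by induction on $t$ that $E>t$.

If every pair lies in at most two triples, then $3t\le2E$ and we are done. Otherwise some pair $\{u,v\}$ lies in three triples. Delete $u$ and $v$ from the incidence graph, which turns these three triples into leaves. They cannot all lie in one component, since $u$, $v$ and the rest of that component would then form a $K_{3,3}$ minor with them. So the triples split into two nonempty groups that share no element other than $u$ and $v$. The groups have at most one pair in common. If their sizes are $t_1$ and $t_2$, induction gives $E\ge(t_1+1)+(t_2+1)-1>t$.

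We now prove the lemma by induction on $|V|$. If there are no triples, any order will do. Otherwise, call $\{i,j\}$ and $\{j,l\}$ the \emph{short} pairs of the triple $(i,j,l)$. Since $2t<2E$, some pair $\{u,v\}$ lies in a triple and is short in at most one triple.

Delete all triples that contain both $u$ and $v$, and merge $u$ and $v$ into one element. The new incidence graph is a minor of the old one, as $u$ and $v$ were joined through a deleted triple. Order the new set by induction, and replace the merged element by $u$ and $v$ in consecutive positions.

The triples that were not deleted satisfy the requirement. So does a deleted triple $(i,j,l)$ with $\{i,l\}=\{u,v\}$, because nothing lies between $u$ and $v$. At most one triple remains, and $\{u,v\}$ is short in it. Placing $u$ and $v$ in the order in which they appear in that triple satisfies it as well.
\end{proof}

\paragraph{The picks.}
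By Claim~\ref{cl:planar} and Lemma~\ref{lem:order}, there is a permutation $\pi$ of $\{1,\dots,k\}$ such that
\begin{equation}\label{eq:order}
\text{no turn }(i,j,l)\text{ has }\pi(l)<\pi(j)<\pi(i).
\end{equation}
Divide the sequence into $2k+1$ \emph{gaps} of $g$ times each, numbered $0,\dots,2k$, and $2k$ single times $\tau_1<\dots<\tau_{2k}$, where $\tau_s$ lies between gaps $s-1$ and $s$. For each index $m$, pick the two points
\[
p_m(\tau_{\pi(m)})\qquad\text{and}\qquad p_m(\tau_{k+\pi(m)}).
\]
We say that $m$ is \emph{picked at} $\pi(m)$ and at $k+\pi(m)$. We will show that these at most $2k$ points hit $\D$.

Suppose that they miss some $D\in\D$. At most three of the sets $S_t$ miss $D$, and there are at most $k2^k$ letters that $D$ can have at the other times. So in each gap $s$ some letter $(A_s,o_s)$ of $D$ occurs at least $14$ times and has $o_s\in A_s$.

We first rule out that $D$ dodges a pick just at the moment when it is made. For this we need one more fact. Say that a pair of points of a finite set is \emph{separable} if some closed disk contains exactly this pair, or exactly the other points.

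\begin{fact}\label{fact:sep}
The separable pairs of a finite set in the plane form a planar graph.
\end{fact}

\begin{proof}
Project the set stereographically onto a sphere. Every point becomes a vertex of the convex hull, and every separable pair is cut off by an open halfspace. The vertices of a polytope in an open halfspace induce a connected subgraph, so the pair is an edge of the hull.
\end{proof}

\begin{claim}\label{cl:hole}
If $m$ is picked at $s$, then $m\notin A_{s-1}\cap A_s$.
\end{claim}

\begin{proof}
Suppose that $m\in A_{s-1}\cap A_s$. The argument uses only (H) and the fact that every index is picked once in each half. By reversing time we may therefore assume $s\le k$.

Let $u_a=p_m(a)$ for $a=1,2,3$. The point $p_m$ is in $D$ at many times of gap $s-1$, outside $D$ at time $\tau_s$, and in $D$ at many times of gap $s$. So we can read three letters of $D$ in which $m$ is always present, or in which it is absent exactly at a position of our choice. This uses no letters beyond the first two occurrences of $(A_s,o_s)$ in gap $s$. We append letters from later times, and use (H) to move the resulting word to the times $1,2,3,\dots$. The disk obtained contains all of $u_1,u_2,u_3$, or all but the chosen one, and the appended letters determine what it contains at the following times. There are two cases.

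\emph{Some index $j$ lies in $A_k\cap A_{2k}$.} The point $p_j$ is in $D$ at many times of gaps $k$ and $2k$, and is outside $D$ at its late pick, which lies between them. Let $v_c=p_j(3+c)$ for $c=1,2,3$. For every $a$ and $c$ we obtain a disk that contains all of $u_1,u_2,u_3,v_1,v_2,v_3$ except $u_a$ and $v_c$. These six points are distinct, since the disks tell them apart, and their separable pairs contain $K_{3,3}$.

\emph{The sets $A_k$ and $A_{2k}$ are disjoint.} Choose $j\in A_k$ and $l\in A_{2k}$, and let $q=p_l(4)$ and $v=p_j(5)$. Appending two letters from gap $k$ gives a disk that contains $v$ but not $q$. Appending two from gap $2k$ gives $q$ but not $v$. Appending one from each gives neither. So we have disks whose traces on $\{u_1,u_2,u_3,q,v\}$ are as follows, where $\{a,b,c\}=\{1,2,3\}$:
\[
\{u_b,u_c,v\},\qquad\{u_b,u_c,q\},\qquad\{u_b,u_c\},\qquad\{u_1,u_2,u_3\}.
\]
They separate the pairs $\{u_a,q\}$, $\{u_a,v\}$, $\{u_b,u_c\}$ and $\{q,v\}$ respectively. Again the points are distinct, and now their separable pairs form $K_5$.

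Both cases contradict Fact~\ref{fact:sep}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Say that there is a \emph{change at} $s$ if $o_{s-1}\ne o_s$. By Claim~\ref{cl:changes} there are at most two changes. By Claim~\ref{cl:hole},
\begin{equation}\label{eq:nohole}
\text{if $m$ is picked at $s$, then $o_{s-1}$ and $o_s$ are not both equal to $m$.}
\end{equation}
Let $i=o_0$ and $l=o_{2k}$. By~\eqref{eq:nohole}, the first change is at some $s_1\le\pi(i)$, and the last change is at some $s_2\ge k+\pi(l)$. Since $s_1\le k<s_2$, there are exactly these two changes. Hence one index $j$, different from $i$ and from $l$, is the owner in all the gaps $s_1,\dots,s_2-1$.

By~\eqref{eq:nohole} again, $j$ is not picked strictly between $s_1$ and $s_2$. Therefore $\pi(j)\le s_1\le\pi(i)$ and $k+\pi(j)\ge s_2\ge k+\pi(l)$. This gives
\[
\pi(l)<\pi(j)<\pi(i).
\]
In particular $i,j,l$ are distinct. The center of $D$ has owner $i$ at $14$ times of gap $0$, owner $j$ at $14$ times of gap $k$, and owner $l$ at $14$ times of gap $2k$. So $(i,j,l)$ is a turn, contradicting~\eqref{eq:order}. Thus the picks hit every disk of $\D$.
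\end{proof}

\section{Conclusion}

Hitting sets for disks can be approximated in near-linear time within $2+\delta$, which is as good as any bound on $\eps$-nets could have given. The factor $2$ is exact for the relaxation that we round. We have not determined the optimal constant for $\eps$-nets themselves, nor shown that $2$ is optimal among all near-linear time algorithms. We close with three questions.
\begin{itemize}
\item Is a factor below $2$ possible in near-linear time? By the example after Theorem~\ref{thm:gap}, this would need a stronger relaxation.
\item Ramsey's theorem enters only in the analysis, through the constants $\eta$ and $N$. Does Theorem~\ref{thm:gap} hold with $\eta$ polynomial in $\delta$? This would be a first step toward a practical version of Algorithm~\ref{alg:main}.
\item Fact~\ref{fact:sep} relies on the lifted points being in convex position. What are the right factors for set cover by disks of arbitrary radii, for halfspaces in $\mathbb R^3$, and for weighted points?
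\end{itemize}

\end{document}
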